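\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}

\title[Equilibria of coalescence-fragmentation processes]{Ergodicity and phase coexistence for stochastic coalescence multi-fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a unit mass divided into possibly infinitely many particles. Two particles of masses $x$ and $y$ merge at rate $K(x,y)$, and a particle of mass $x$ breaks into pieces $\theta_1x,\theta_2x,\ldots$ at rate $F(x)\beta(d\theta)$. No reversibility is assumed, and $\beta$ may be infinite or singular. Under a moment condition on $\beta$, we prove that the process has exactly one invariant law in $\ell_\lambda$ and converges to it from every initial state. This covers the kernels $K=x^ay^b+x^by^a$ with $0\le a\le b\le1$, $b>0$, and $F=x^\alpha$ with $\alpha>a$. We also prove that ergodicity can fail. For $K=xy$, there are a smooth $F$ and a finite measure $\beta$, with a finite mean number of fragments, for which two equilibria of the same mass coexist. The first result relies on a coupling which dissipates a weighted sum of $2\times2$ determinants, the second on an infinite hierarchy of metastable reservoirs of small particles.
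\end{abstract}
\maketitle

\section{Introduction}

In a coalescence-fragmentation process, particles characterized by their masses merge and break at random. We work in the mean-field setting: particles of masses $x$ and $y$ merge at rate $K(x,y)$, and a particle of mass $x$ is replaced by particles of masses $\theta_1x,\theta_2x,\ldots$ at rate $F(x)\beta(d\theta)$. The total mass is finite and conserved, but the number of particles may be infinite. We refer to Aldous \cite{Aldous} and Bertoin \cite{BertoinBook} for background.\medskip

Infinite stochastic coalescents were built by Evans and Pitman \cite{EP}, Fournier \cite{Fournier} and Fournier and L\"ocherbach \cite{FL}. Cepeda \cite{Cepeda} added multiple fragmentation, with a possibly infinite measure $\beta$, and obtained a Feller process in the space $\ell_\lambda$ of ordered sequences with $\sum m_i^\lambda<\infty$. His estimates hold on bounded time intervals. The present paper is about large times: do the two mechanisms reach an equilibrium, and is this equilibrium determined by the total mass?\medskip

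The answers known to us all use a special structure. Under detailed balance an equilibrium can be written down; see Durrett, Granovsky and Gueron \cite{DGG} for finite systems, and Pitman \cite{Pitman}, Bertoin \cite{BertoinPD} and Handa \cite{Handa} for infinite ones. Berestycki \cite{Ber} proved that exchangeable fragmentation-coalescence processes have a unique equilibrium. There the rates do not depend on the masses, so that finite samples evolve as Markov chains.\medskip

With rates depending on the masses, the most studied case is the split-merge chain, where $K=2xy$, $F$ is a multiple of $x^2$ and splitting is binary. Mayer-Wolf, Zeitouni and Zerner \cite{MZZ} proved uniqueness when the equilibrium has finitely many particles. For uniform splitting and $F=x^2$, uniqueness was a conjecture of Vershik. It was proved by Diaconis, Mayer-Wolf, Zeitouni and Zerner \cite{DMZZ} with characters of the symmetric group, and by Schramm \cite{Schramm} with a coupling. This coupling extends to $F=cx^2$ with $c\le1$; see \cite{GUW,BKLM}.\medskip

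Our first result, Theorem \ref{ThErg}, gives existence, uniqueness and global attraction of the equilibrium for a class of kernels defined by inequalities only. It requires no algebraic relation between $K$, $F$ and $\beta$, no smallness of the fragmentation rate, and no density for $\beta$. The difficulty is that small particles may remember the past for arbitrarily long times. In general the process does not converge in total variation, and the theory of Harris chains does not apply.\medskip

Our second result, Theorem \ref{ThTwo}, shows that this memory can destroy ergodicity. We build a process with the multiplicative kernel, satisfying the hypotheses of \cite{Cepeda}, which has two distinct equilibria of mass one. It has bounded jump rates, and in both equilibria it comes arbitrarily close to the one-particle state. Thus a finite amount of matter can exhibit phase coexistence. We know of no earlier example of this kind.\medskip

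Several ideas are borrowed. The distance $\delta_\lambda$ and the construction of the process come from \cite{Fournier,FL,Cepeda}. The division of two systems into matched and unmatched particles is as in \cite{Schramm}. Modifying the dynamics of one copy, and paying for it by a change of measure, is the method of asymptotic coupling \cite{HMS}. The passage from a local estimate to global convergence is a variant of the lower bound technique of Lasota and Szarek \cite{LS}. The counterexample is inspired by the lacunary construction of Bramson and Kalikow \cite{BK} for chains with infinite memory. The main new ingredients are the functional (\ref{defV}), and a way of sharpening the response of the system to its mass which needs neither symmetry nor monotonicity (Lemma \ref{LemStep}).\medskip

Section \ref{SecNot} contains the notation and Section \ref{SecRes} the statements. Moment estimates are proved in Section \ref{SecMom}, ergodicity in Section \ref{SecCoup} and coexistence in Section \ref{SecTwo}. The process is constructed in Appendix \ref{App}.

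\section{Notation and Definitions}\label{SecNot}

For a non-increasing sequence $m=(m_i)_{i\ge1}$ of non-negative numbers and $\lambda\in(0,1]$, we write $\|m\|_\lambda=\sum_im_i^\lambda$. We set
\[
\Delta_\lambda=\{m:\ \|m\|_1=1,\ \|m\|_\lambda<\infty\},\qquad \one=(1,0,0,\ldots),\qquad\Theta=\Delta_1\setminus\{\one\},
\]
and we let $\Delta_0\subset\Delta_1$ be the set of sequences with finitely many non-zero terms. Zero terms are not particles: they do not react, and they are omitted from all sums. Note that a dislocation $\theta\in\Theta$ conserves mass.

\begin{hypothesis}\label{Hyp}
There are exponents $0\le a\le1$, $0<\rho<b\le1$, $\alpha>a$, and constants $C>0$, $\kappa\in(0,1]$, with the following properties.\smallskip

\noindent\emph{The kernels.} The function $K$ is symmetric and locally Lipschitz on $(0,2]^2$, and
\begin{equation}\label{HK}
C^{-1}x^ay\le K(x,y)\le Cx^ay^b\quad\text{for }x\le y,\qquad x|\partial_xK|\le CK\quad\text{a.e.}
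\end{equation}
The function $F\ge0$ has a locally Lipschitz square root on $(0,2]$, and
\begin{equation}\label{HF}
\sqrt{F(x)}+x\,|(\sqrt F)'(x)|\le Cx^{\alpha/2}\quad\text{a.e.}
\end{equation}
\emph{The dislocation measure.} The measure $\beta$ on $\Theta$ satisfies
\begin{equation}\label{Hb}
\int_\Theta e^{\kappa\|\theta\|_\rho}\sum_{k\ge2}\theta_k^{\rho-a}\,\beta(d\theta)<\infty.
\end{equation}
\end{hypothesis}

Condition (\ref{HF}) holds for every multiple of $x^\alpha$, and (\ref{HK}) holds for
\begin{align*}
K(x,y)&=x^ay^b+x^by^a&&\text{if }a\le b,\\
K(x,y)&=(x^\gamma+y^\gamma)^{b/\gamma}&&\text{if }\gamma>0,\ a=0,\\
K(x,y)&=(xy)^a(x+y)^{b-a}.
\end{align*}

\begin{remark}
The exponential factor in (\ref{Hb}) can be dropped when the number of fragments is bounded. If moreover $a=0$, then (\ref{Hb}) is the condition $C^\rho_\beta<\infty$ of \cite{Cepeda}. The measure $\beta$ may be infinite as soon as $\rho>a$.
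\end{remark}

\noindent\textbf{Distances.} The space $\Delta_\lambda$ is Polish for $\delta_\lambda(m,m')=\sum_i|m_i^\lambda-m_i'^\lambda|$, and $\Delta_0$ is dense in it. We have $\delta_\mu\le(\mu/\lambda)\delta_\lambda$ for $\lambda\le\mu$. The decreasing order is the best way to match two systems \cite[Lemma 3.1]{Fournier}: if $(x_i)$ and $(y_i)$ list the particles of $m$ and $m'$ in any order, possibly with zeros inserted, then
\begin{equation}\label{rearr}
\delta_\lambda(m,m')\le\sum_i|x_i^\lambda-y_i^\lambda|.
\end{equation}
A set on which $\sum_{m_i\le\eta}m_i^\lambda$ tends to $0$ uniformly as $\eta\to0$ is relatively compact.\medskip

\noindent\textbf{Infinitesimal generator.} Let $c_{ij}m$ be obtained from $m$ by merging $m_i$ and $m_j$, and $f_{i\theta}m$ by replacing $m_i$ with $\theta_1m_i,\theta_2m_i,\ldots$, in both cases after reordering. We set
\[
\cL^\beta\Phi(m)=\sum_{i<j}K(m_i,m_j)[\Phi(c_{ij}m)-\Phi(m)]+\sum_iF(m_i)\int_\Theta[\Phi(f_{i\theta}m)-\Phi(m)]\beta(d\theta).
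\]
The \emph{drift} of a function of a jump process is the generator applied to this function.

\section{Results}\label{SecRes}

We begin with finite systems. For $n\ge2$, let $\beta_n$ be the image of the restriction of $\beta$ to $\{\theta_1\le1-1/n\}$ under
\[
\theta\mapsto\Big(\theta_1+\sum_{k>n}\theta_k,\ \theta_2,\ldots,\theta_n,0,\ldots\Big).
\]
This measure is finite, and the integral (\ref{Hb}) for $\beta_n$ is at most that for $\beta$. The operator $\cL^{\beta_n}$ generates a jump process on $\Delta_0$. It does not explode, since the number of particles is dominated by a branching process with bounded rates and bounded offspring. We call it the \emph{finite process}, and denote its semigroup by $P^n_t$.

\begin{proposition}\label{PropCons}
Assume Hypothesis \ref{Hyp} and let $\lambda\in(\rho,b]$. There is a unique Markov semigroup $(P_t)$ on $\Delta_\lambda$ such that $P_t^n(m^n,\cdot)\to P_t(m,\cdot)$ weakly whenever $m^n\in\Delta_0$ and $\delta_\lambda(m^n,m)\to0$. It preserves bounded continuous functions. For $\Phi$ bounded and Lipschitz,
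\begin{equation}\label{Dynkin}
P_t\Phi=\Phi+\int_0^tP_s\cL^\beta\Phi\,ds,
\end{equation}
and the corresponding formula holds for two independent copies of the process.
\end{proposition}

This is an adaptation of \cite[Theorem 3.3]{Cepeda}, and it gives the same process when both results apply. Our first main result is the following.

\begin{theorem}[Ergodicity]\label{ThErg}
Assume Hypothesis \ref{Hyp}. Let $\lambda\in(\rho,b)$ satisfy one of the conditions
\[
\mathrm{(A)}\quad\lambda<1-a,\qquad\qquad\mathrm{(B)}\quad\lambda\le a\ \text{ and }\ \lambda<1-a/2.
\]
\begin{enumerate}[i)]
\item The semigroup $(P_t)$ has a unique invariant law $\pi$ on $\Delta_\lambda$. Moreover, $\int e^{c\|m\|_\lambda}\pi(dm)<\infty$ for some $c>0$.
\item For every $m\in\Delta_\lambda$, the law $P_t(m,\cdot)$ converges weakly to $\pi$ in $(\Delta_\lambda,\delta_\lambda)$ as $t\to\infty$.
\item If $b=1$, then $\pi$ is also the only invariant law on the whole of $\Delta_1$.
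\end{enumerate}
\end{theorem}

When $a+b\le1$, condition (A) is automatic and Hypothesis \ref{Hyp} alone is enough. For binary splitting with a bounded density, $\rho$ can be taken arbitrarily small, so the theorem applies to all kernels satisfying (\ref{HK}) and (\ref{HF}). In particular the uniform split-merge chains, with any ratio between the two rates, fall under (B).

\begin{theorem}[Phase coexistence]\label{ThTwo}
Let $K(x,y)=xy$. There exist a $C^\infty$ function $F$, satisfying (\ref{HF}) for every $\alpha$ and with $F(1)>0$, and a finite measure $\beta$ on $\Theta$ with
\[
\int_\Theta\#\{k:\theta_k>0\}\,\beta(d\theta)<\infty,
\]
such that the process on $\Delta_1$ generated by the bounded operator $\cL^\beta$ has two distinct invariant laws. The state $\one$ belongs to the support of both.
\end{theorem}

In this example $K$ and $F$ satisfy Hypothesis \ref{Hyp} with $a=b=1$, and (\ref{Hb}) holds with $\rho=1$. For the same $K$ and $F$, Theorem \ref{ThErg} gives uniqueness whenever (\ref{Hb}) holds with some $\rho<1/2$. The coexistence is thus caused by the small fragments.\medskip

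We do not know what happens for $1/2\le\rho<1$. The function $F$ of the example is not monotone, and it vanishes below a threshold mass. Finally, Theorem \ref{ThErg} gives no rate of convergence, and it does not cover $\alpha\le a$ or kernels $K$ which do not vanish at the origin.

\section{Moment estimates}\label{SecMom}

In Sections \ref{SecMom} and \ref{SecCoup} and in the appendix, Hypothesis \ref{Hyp} is in force. The letters $c,C$ denote positive constants which may depend on $K,F,\beta$ and on the exponents, but not on $n$. We put
\[
p=1+a-\rho,
\]
so that $p>a$ and $p\ge1-\rho$. Lowering $\alpha$ if necessary, we assume $\alpha\le p$. Since $\theta_1^{1-p}\le\max(1,\theta_2^{1-p})$,
\begin{equation}\label{theta}
\sum_{k\ge1}\theta_k^{1-p}-1\le2\sum_{k\ge2}\theta_k^{\rho-a}.
\end{equation}
We measure the mass contained in particles smaller than $\eps$ by
\[
Z_\eps(m)=\sum_i\phi_\eps(m_i),\qquad\phi_\eps(x)=x\min\{1,(\eps/x)^p\}.
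\]
The function $Z_\eps$ is continuous, takes values in $[0,1]$, and decreases to $0$ as $\eps\downarrow0$. For $\lambda\in(\rho,1)$ and $\eta\le1$, termwise integration gives
\begin{equation}\label{Znorm}
c\|m\|_\lambda\le\int_0^1\eps^{\lambda-2}Z_\eps(m)\,d\eps\le C\|m\|_\lambda,\qquad\sum_{m_i\le\eta}m_i^\lambda\le C\int_0^\eta\eps^{\lambda-2}Z_\eps(m)\,d\eps.
\end{equation}

\begin{lemma}\label{LemMom}
Let $M$ be the finite process started from $m\in\Delta_0$.
\begin{enumerate}[i)]
\item For each $\eps\in(0,1]$ there is a function $t\mapsto\eps_t$, decreasing from $\eps$ to $0$ and independent of $n$ and $m$, such that
\begin{equation}\label{mom1}
\E Z_\eps(M_t)\le2Z_{\eps_t}(m)+C\eps^{1-\rho}.
\end{equation}
\item For $\lambda\in(\rho,1)$ and $T\ge0$,
\begin{equation}\label{mom2}
\E\sup_{t\le T}e^{c\|M_t\|_\lambda}\le C(1+T)e^{C\|m\|_\lambda}.
\end{equation}
At a fixed time, the same bound holds without the factor $1+T$.
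\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot\eps_t=-c_1\eps_t^{1+a}$ and $\eps_0=\eps$, with $c_1>0$ to be chosen. Fix $t$. For $s\in[0,t]$ set $\eta=\eps_{t-s}$, $\Lambda=\kappa\eps^{\rho-1}$ and $G_s=\exp(\Lambda Z_\eta)$. Since $\eta\le\eps$ and $p\ge1-\rho$, we have $\Lambda\phi_\eta(x)\le\kappa x^\rho\le1$ for $x\le1$. We examine the variations of $Z_\eta$ at a state $m$.\smallskip

A coalescence never increases $Z_\eta$. If $i<j$ and $m_j>\eta$, merging $m_i$ and $m_j$ decreases $Z_\eta$ by at least $(1-2^{-p})\phi_\eta(m_j)$, and so multiplies $G_s$ by at most $1-c\Lambda\phi_\eta(m_j)$.

The fragmentation of a particle $m_j\le\eta$ leaves $Z_\eta$ unchanged. If $m_j>\eta$, the increase of $\Lambda Z_\eta$ is at most $\kappa\|\theta\|_\rho$, and by (\ref{theta}) it is also at most $2\Lambda\phi_\eta(m_j)\sum_{k\ge2}\theta_k^{\rho-a}$.

Finally, $\partial_sZ_\eta\le pc_1\sum_{m_j>\eta}m_j^a\phi_\eta(m_j)$.\smallskip

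For $x>\eta$ we have $x^a\phi_\eta(x)=\eta^px^\rho$. Using $e^u-1\le ue^u$ and Hypothesis \ref{Hyp}, we get
\[
\frac{(\partial_s+\cL^{\beta_n})G_s}{G_s}\le\Lambda\eta^p\sum_{j\le N}m_j^\rho\Big[pc_1+Cm_j^{\alpha-a}-c_2\sum_{i<j}m_i\Big],
\]
where $N$ is the number of particles larger than $\eta$, and $c_2>0$ does not depend on $c_1$. Suppose $Z_\eta(m)<1/2$. Then $\sum_{i\le N}m_i\ge1/2$. As $m_im_j^\rho\ge m_jm_i^\rho$ for $i\le j$,
\[
\sum_{i\le j\le N}m_im_j^\rho\ge\frac12\sum_{i,j\le N}m_im_j^\rho\ge\frac14\sum_{j\le N}m_j^\rho.
\]
With $pc_1=c_2/8$, the preceding bound is therefore at most
\[
\Lambda\eta^p\sum_{j\le N}m_j^\rho\big[Cm_j^{\alpha-a}+c_2m_j-c_2/8\big]\le C\Lambda\eta^p,
\]
because the bracket is positive for a bounded number of indices only.

If $Z_\eta(m)\ge1/2$, the function $G_s\wedge e^{\Lambda/2}$ is at its maximum and its drift is non-positive. Moreover, $\int_0^t\Lambda\eta^p\,ds\le C\Lambda\eps^{p-a}\le C$. Gronwall's lemma applied to $G_s\wedge e^{\Lambda/2}$, together with $Z_\eps\wedge\frac12\ge\frac12Z_\eps$, yields
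\begin{equation}\label{expZ}
\E\exp\Big(\kappa\eps^{\rho-1}\big[\tfrac12Z_\eps(M_t)-Z_{\eps_t}(m)\big]\Big)\le C.
\end{equation}
Point \emph{i)} follows from Jensen's inequality.

Next, replace $Z_{\eps_t}(m)$ by the larger $Z_\eps(m)$ in (\ref{expZ}), and average over $\eps$ with the probability density $(\lambda-\rho)\eps^{\lambda-\rho-1}$ on $(0,1)$. Jensen's inequality and (\ref{Znorm}) give $\E e^{c_3\|M_t\|_\lambda}\le Ce^{C\|m\|_\lambda}$ for some $c_3>0$. Let $c=\min(c_3/2,\kappa)$. The process $e^{c\|M_t\|_\lambda}$ increases only at fragmentations. By (\ref{Hb}), its upward jumps have a compensator with density at most $C\|M_t\|_\lambda e^{c\|M_t\|_\lambda}\le Ce^{c_3\|M_t\|_\lambda}$. This proves \emph{ii)}.
\end{proof}

\section{A coupling for all times}\label{SecCoup}

We fix $\lambda$ as in Theorem \ref{ThErg}, and one of the cases (A), (B). The heart of the proof is the following Feller property, which is uniform in time.

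\begin{proposition}\label{PropLoc}
For every $\eps>0$ there is an open neighbourhood $U$ of $\one$ in $\Delta_\lambda$ such that
\[
\sup_{t\ge0}|P_tf(m)-P_tf(m')|\le\eps
\]
for all $m,m'\in U$ and all $f:\Delta_\lambda\to[0,1]$ which are $1$-Lipschitz for $\delta_1$.
\end{proposition}

Choose $\mu\in(\lambda,b)$, with $\mu<1-a$ in case (A) and $\lambda+\mu\le2-a$ in case (B). Then choose $\sigma>0$ such that
\begin{equation}\label{sigma}
\sigma\le\min(\alpha-a,\ \mu-\lambda,\ b-\mu),\qquad\text{and in case (A),}\quad\sigma\le1-a-\mu.
\end{equation}
Until the end of the proof of Proposition \ref{PropLoc}, all systems are finite and the dislocation measure is $\beta_n$.

\subsection{Pairs and singles}

A \emph{matching} of $X,Y\in\Delta_0$ is a family of disjoint \emph{pairs} $(x_i,y_i)$, each made of a particle of $X$ and a particle of $Y$, with $1/2\le y_i/x_i\le2$. We number the pairs so that $x_1\ge x_2\ge\cdots$. The other particles of $X$ and $Y$ are the \emph{singles}, and their masses are denoted by $w$. To \emph{break} a pair is to declare both of its members single. We set $r=1$ in case (A), and $r=y_1/x_1$ in case (B).

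\begin{definition}\label{DefCoup}
In the coupled dynamics, $X$ evolves with the kernels $K$ and $F$, and $Y$ with the kernels $K(\cdot/r,\cdot/r)$ and $F(\cdot/r)$.

The coalescence of two pairs, and the fragmentation of a pair with a given $\theta$, occur on both sides at the smaller of the two rates. The resulting particles are paired in the obvious way. The excess rates, and all events involving a single, produce one-sided events, with the following rules.
\begin{enumerate}[a)]
\item Events involving only singles produce singles.
\item When a single $w$ merges with a member of the pair $i$, the result stays in this pair if $w\le x_i$. Otherwise the pair is broken first.
\item When members of the pairs $i<j$ merge on one side only, the pair $j$ is broken, and the merged particle stays in the pair $i$.
\item When one member of a pair splits with $\theta_1\ge1/2$, the largest fragment stays in the pair and the others are singles. If $\theta_1<1/2$, the pair is broken first.
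\item If after such an event the ratio of a pair has left $[1/2,2]$, this pair is broken.
\end{enumerate}
\end{definition}

Thus $X$ is the finite process, and so is $Y$ in case (A). In case (B) we shall correct the law of $Y$ by a change of measure.

\subsection{A dissipation inequality}

Let $\tau=(1-\mu)/p\in(0,1)$. For parameters $A\ge1$ and $\nu\le1$, we set
\[
\omega_{ij}=|x_iy_j-x_jy_i|,\qquad H_{ij}=A+x_i^{-p}+x_j^{-p},
\]
and we define
\begin{equation}\label{defV}
\cV=V+\nu W,\qquad V=\sum_{i<j}\omega_{ij}H_{ij}^\tau,\qquad W=\sum_{\rm singles}w^\mu.
\end{equation}
The determinant $\omega_{ij}$ disappears when the pairs $i$ and $j$ merge, and it vanishes between fragments of the same pair. The corresponding dissipations are
\[
\cD=\sum_{i<j}\omega_{ij}\,x_j^{a+\mu-1},\qquad\cW=\sum_{\rm singles}w^{a+\mu}.
\]
Given $R\ge2$ and $\zeta\le1$, we say that $(X,Y)$ is \emph{$R$-bounded} if $\|X\|_\lambda\le R$ and $\|Y\|_\lambda\le R$. A matching is \emph{regular} if moreover $\cV<\zeta$. We put $\widehat\cV=\cV\wedge\zeta$ if $(X,Y)$ is $R$-bounded, and $\widehat\cV=0$ otherwise.

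\begin{lemma}\label{LemDis}
For every $R\ge2$ one can choose $A,\nu^{-1},\zeta^{-1}\in[1,R^C]$ so that the following holds, with constants $C$ independent of $R$ and $n$.
\begin{enumerate}[i)]
\item Every $R$-bounded $(X,Y)$ has a matching with $\cV\le R^C\delta_\mu(X,Y)$.
\item Every regular matching satisfies $\delta_\mu(X,Y)\le R^C\cV$ and $\cV\le R^C(\cD+\cW)^\vartheta$, where $\vartheta=(\mu-\lambda)/(a+\mu-\lambda)$. In case (B) it also satisfies $(r-1)^2\le R^C(\cD+\cW)$.
\item At every regular matching, the drift of $\widehat\cV$ is at most $-R^{-C}(\cD+\cW)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{LemDis}]
Let $c_0=(2R)^{-1/(1-\lambda)}$. We shall choose first $A$, then $\nu\le c_0/8$, then $\eta\le c_0/16$, each as a fixed power of $R$. We then take $\zeta=\nu\eta$. Let $B=A+R+1$. Since $x_j^{\mu-1}\le H_{ij}^\tau\le A+x_i^{\mu-1}+x_j^{\mu-1}$, in an $R$-bounded state
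\begin{equation}\label{sumH}
\sum_ix_iH_{ij}^\tau\le Bx_j^{\mu-1}.
\end{equation}

\noindent\textbf{Preliminary bounds.} Suppose that the state is $R$-bounded and $\cV<\zeta$. For the moment we do not use the constraint on the ratios $y_i/x_i$. The total mass $W_1$ of the singles satisfies $W_1\le W<\eta$. Hence $1/2\le\sum x_i\le Rx_1^{1-\lambda}$, that is, $x_1\ge c_0$. Put $r_1=y_1/x_1$ and
\[
d_i=|y_i-r_1x_i|=\omega_{1i}/x_1.
\]
Both systems have mass one, so that
\begin{equation}\label{r1}
|r_1-1|\le2\Big(\sum_id_i+W_1\Big)\le2(V/c_0+W)\le1/4.
\end{equation}
If $y_i/x_i\notin[1/2,2]$, it follows that $i\neq1$ and $d_i\ge(x_i\vee y_i)/4$. Breaking this pair decreases $V$ by at least $c_0(x_i\vee y_i)^\mu/4$, and increases $\nu W$ by at most $2\nu(x_i\vee y_i)^\mu$. So rule e) does not increase $\widehat\cV$. This is also true, trivially, if $\cV\ge\zeta$ or if the state is not $R$-bounded. We may therefore ignore rule e) when bounding the drift.\medskip

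\noindent\textbf{Point \emph{i)}.} Pair the particles of equal rank whose ratio lies in $[1/2,2]$, and leave the others single. Then $W+\sum_jx_j^{\mu-1}|x_j-y_j|\le C\delta_\mu(X,Y)$. We conclude by (\ref{sumH}) and $\omega_{ij}\le x_i|x_j-y_j|+x_j|x_i-y_i|$.\medskip

\noindent\textbf{Point \emph{ii)}.} By (\ref{rearr}) and (\ref{r1}),
\[
\delta_\mu(X,Y)\le W+\sum_ix_i^{\mu-1}d_i+R|r_1-1|\le R^C\cV.
\]
Next, $V\le(A+2)\sum_{i<j}\omega_{ij}x_j^{\mu-1}$. Since $\omega_{ij}\le2x_ix_j$, we have $\sum_{i<j}\omega_{ij}x_j^{\lambda-1}\le2R$, and also $\sum w^\lambda\le2R$. The second bound follows from H\"older's inequality, because $\mu=\vartheta(a+\mu)+(1-\vartheta)\lambda$. In case (B), the inequalities $d_i\le2x_i$ and $2-a-\mu\ge\lambda$ give
\[
\Big(\sum_id_i\Big)^2\le\sum_id_ix_i^{a+\mu-1}\sum_id_ix_i^{1-a-\mu}\le2R\cD/c_0.
\]
In the same way $W_1^2\le2R\cW$, and we conclude by (\ref{r1}).\medskip

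\noindent\textbf{Point \emph{iii)}.} At a regular matching, the increment of $\widehat\cV$ is at most that of $\cV$, and at most $\zeta\le\eta$. Every single has mass $w<\eta$. We distinguish four kinds of events.\medskip

\noindent\emph{Two-sided events.} These leave $W$ unchanged. The determinant is bilinear. After a two-sided coalescence, $V$ is therefore at most the sum obtained by deleting the term of the two merging pairs, and by evaluating every other $H_{ij}$ at the masses of the particles which now contain $x_i$ and $x_j$. No term increases.

For the term $i<j$, we retain only the coalescence of $i$ and $j$ and, if $i\ne1$, that of $1$ and $j$. The first has rate at least $cx_j^ax_i$ and deletes the term. The second has rate at least $cx_j^ac_0$ and at least doubles $x_j$. By concavity of $u\mapsto u^\tau$, they contribute at most
\[
-c\,\omega_{ij}H_{ij}^{\tau-1}\big(Ax_j^{1+a}+c_0x_j^{a-p}\big).
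\]
A two-sided fragmentation of the pair $j$ replaces $H_{ij}^\tau$ by
\[
\sum_k\theta_k\big(A+x_i^{-p}+(\theta_kx_j)^{-p}\big)^\tau\le H_{ij}^\tau+\tau H_{ij}^{\tau-1}x_j^{-p}\Big(\sum_k\theta_k^{1-p}-1\Big),
\]
and likewise for the pair $i$. By (\ref{theta}), (\ref{Hb}) and $\alpha\le p$, fragmentations contribute at most $C\omega_{ij}H_{ij}^{\tau-1}x_j^{\alpha-p}$. Since $\alpha>a$, we can choose $A$ so that, with the constants just obtained,
\[
Cx^{\alpha-p}\le cAx^{1+a}+\tfrac12cc_0x^{a-p}\qquad\text{on }(0,1].
\]
Finally, $H_{ij}^{\tau-1}\ge(A+2)^{-1}x_j^{p+\mu-1}$. Two-sided events thus contribute at most
\begin{equation}\label{T1}
-\gamma\cD,\qquad\gamma=cc_0/A.
\end{equation}

\noindent\emph{One-sided coalescence of two pairs.} Set $\xi_j=|y_j/x_j-r|$ and $\cD_0=\sum_jx_j^{a+\mu}\xi_j$. In case (B), $\xi_j=d_j/x_j$. In case (A), $\xi_j\le d_j/x_j+|r_1-1|$, and (\ref{sigma}) gives $\sum d_i\le\cD/c_0$ and $W_1\le\eta^\sigma\cW$. In both cases, using (\ref{r1}),
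\begin{equation}\label{D0}
\cD_0\le CR\,(\cD/c_0+\eta^\sigma\cW).
\end{equation}
By (\ref{sumH}), adding a mass $w$ to one member of the pair $i$ increases $V$ by at most
\begin{equation}\label{add}
2Bwx_i^{\mu-1}.
\end{equation}
Rule c) hence increases $\cV$ by at most $3\nu x_j^\mu+4Bx_jx_i^{\mu-1}$. Separating the cases $x_j\le\eta$ and $x_j>\eta$, and using $\mu+\sigma\le1$, we see that
\[
(4Bx_jx_i^{\mu-1})\wedge\eta\le4B\eta^\sigma x_j^\mu x_i^{-\sigma}.
\]
By (\ref{HK}), the rate of this event is at most $Cx_j^ax_i^b(\xi_i+\xi_j)$. Since $b-\sigma\ge\mu$ and $x_j\le x_i$, the contribution is at most
\begin{equation}\label{T2}
C(\nu+B\eta^\sigma)\sum_{i<j}x_j^{a+\mu}x_i^\mu(\xi_i+\xi_j)\le C(\nu+B\eta^\sigma)R\,\cD_0.
\end{equation}

\noindent\emph{One-sided fragmentation of a pair $j$.} If $\theta_1\ge1/2$, each $\omega_{ij}\le2x_ix_j$ increases by at most $2(1-\theta_1)x_ix_j$, and $H_{ij}^\tau$ is multiplied by at most $1+2(1-\theta_1)$. By (\ref{sumH}), $V$ increases by at most $CB(1-\theta_1)x_j^\mu$. If $\theta_1<1/2$, breaking the pair costs at most $3\nu x_j^\mu\le6(1-\theta_1)x_j^\mu$. Counting the new singles, in both cases $\cV$ increases by at most $CB\sum_{k\ge2}(\theta_kx_j)^\mu$.

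Separating the cases $\theta_2x_j\le\eta$ and $\theta_2x_j>\eta$, we find that $\widehat\cV$ increases by at most $CB\eta^\sigma\sum_{k\ge2}(\theta_kx_j)^{\mu-\sigma}$. The rate is at most $Cx_j^\alpha\xi_j\beta_n(d\theta)$ by (\ref{HF}). By (\ref{sigma}) and (\ref{Hb}), the contribution is at most
\begin{equation}\label{T3}
CB\eta^\sigma\cD_0.
\end{equation}

\noindent\emph{Events involving a single $w$.} Merging with another single does not increase $\cV$. The fragmentation of $w$ contributes at most $Cw^{\alpha+\mu}\le C\eta^\sigma w^{a+\mu}$. Merging with the pairs such that $x_i<w$ contributes at most
\[
C\sum_{x_i<w}x_i^aw^bx_i^\mu\le CRw^{a+b}\le CR\eta^\sigma w^{a+\mu}.
\]
Absorption by a pair with $x_i\ge w$ has rate at most $Cw^ax_i^b$. By (\ref{add}), it changes $\cV$ by at most $-\nu w^\mu+2B\eta^\sigma w^\mu x_i^{-\sigma}$. For $i=1$ its rate is at least $cc_0w^a$. The singles thus contribute at most
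\begin{equation}\label{T4}
-cc_0\nu\cW+CBR\eta^\sigma\cW.
\end{equation}

Gathering (\ref{T1}), (\ref{D0}) and (\ref{T2})--(\ref{T4}), we bound the drift by
\[
-\big[\gamma-C(\nu+B\eta^\sigma)R^2/c_0\big]\cD-\big[cc_0\nu-CBR^2\eta^\sigma\big]\cW.
\]
We choose $\nu$, and then $\eta$, so that the two brackets are at least $\gamma/2$ and $cc_0\nu/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLoc}]
Let $k_0$ be large. Consider $m,m'\in\Delta_0$ with $\|m\|_\lambda,\|m'\|_\lambda\le2$ and $\delta_\mu(m,m')\le2^{-k_0}$. We run $(X,Y)$ from $(m,m')$ in stages $k=k_0,k_0+1,\ldots$ Below, $o(1)$ denotes a quantity tending to $0$ as $k_0\to\infty$, uniformly in $n,m,m'$.\medskip

\noindent\textbf{The stages.} At stage $k$ we use Lemma \ref{LemDis} with $R=k^2$. The stage starts from a $k^2$-bounded state with $\delta_\mu(X,Y)\le2^{-k}$, matched as in point \emph{i)}. It follows Definition \ref{DefCoup} until one of the following occurs:
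\[
\text{(a) the state is not $k^2$-bounded;}\quad\text{(b) }\cV\ge2^{-k/2};\quad\text{(c) }\delta_\mu(X,Y)\le2^{-k-1}.
\]
If (a) or (b) holds, the coupling \emph{fails}, and $X$ and $Y$ go on independently with their true rates. Otherwise the next stage begins. The jump times do not accumulate, since $F$ is bounded. Hence infinitely many stages can end in finite time only if $X$ and $Y$ become equal, and we then keep them equal.

For $k_0$ large we have $2^{-k/2}<\zeta$, so the matching is regular during each stage. Lemma \ref{LemDis} and optional stopping give
\begin{equation}\label{stage}
P[\text{stage $k$ ends with (b) and not (a)}]\le k^C2^{-k/2},\qquad\E\int_{\text{stage }k}(\cD+\cW)\,dt\le k^C2^{-k}.
\end{equation}
During stage $k$, point \emph{ii)} shows that $\delta_\mu(X,Y)\le k^C2^{-k/2}$ and that $\cD+\cW\ge(k^{-C}2^{-k})^{1/\vartheta}$. The mean duration of this stage is thus at most $2^{qk}$, for a constant $q$.\medskip

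\noindent\textbf{The law of $Y$.} We claim that the law of the path $Y$ is within $o(1)$, in total variation, of the law of the finite process started from $m'$. There is nothing to prove in case (A).

In case (B) we use the Hellinger bound \cite[Section IV.4a and Theorem V.4.21]{JS}. If $P$ and $P'$ are the laws of two non-explosive marked point processes, with predictable intensity kernels $Q_t$ and $Q'_t$, then
\[
\|P-P'\|_{TV}^2\le C\,\E_P\int_0^\infty\!\!\int\big(\sqrt{dQ_t}-\sqrt{dQ_t'}\big)^2dt.
\]
Let $P$ be the law of our construction. To define $P'$, consider each possible event of $Y$, and multiply the rates of all transitions containing it by the ratio of its true rate to its modified rate. If the modified rate is zero, add the event as a one-sided transition with its true rate. Under $P'$, the path $Y$ is the finite process.

In case (B) we have $\rho<\lambda\le a<\alpha$, so that $\beta_n(\Theta)\le C$. By (\ref{HK}) and (\ref{HF}), the inner integral is bounded during stage $k$ by
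\[
C(r-1)^2\big(\|Y\|_a\|Y\|_b+\|Y\|_\lambda\big)\le k^C(\cD+\cW).
\]
It vanishes outside the stages. The claim follows from (\ref{stage}).\medskip

\noindent\textbf{The probability of failure.} Let $t_k=2^{(q+2)k}$. By Markov's inequality, with probability $1-o(1)$ every stage $k$ which takes place ends before time $t_k$. By (\ref{mom2}) and the claim, the probability that for some $k\ge k_0$ the state fails to be $k^2$-bounded at some time in $[0,t_k]$ is at most
\[
C\sum_{k\ge k_0}t_ke^{-ck^2}+o(1)=o(1).
\]
Together with (\ref{stage}), this shows that the coupling fails with probability $o(1)$. When it does not fail, $\sup_t\delta_1(X_t,Y_t)=o(1)$. Using the claim once more, we obtain
\[
\sup_t|P^n_tf(m)-P^n_tf(m')|=o(1).
\]
The conditions imposed on $m,m'$ hold in a neighbourhood of $\one$ in $\Delta_\lambda$. We conclude by letting $n\to\infty$, using Proposition \ref{PropCons}.
\end{proof}

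\subsection{Conclusion}

We need one more lemma, which says that two independent copies approach $\one$ together.

\begin{lemma}\label{LemSupp}
The support $S$ of any invariant law $\Pi$ of $P_t\otimes P_t$ contains $(\one,\one)$.
\end{lemma}

\begin{proof}
Let $\Phi=1\wedge\mathrm{dist}(\cdot,S)$. At a point $(m,m')\in S$, the drift of $\Phi$ is at least $K(m_1,m_2)\Phi(c_{12}m,m')\ge0$. Under $\Pi$ the process is in $S$ almost surely at each time. Formula (\ref{Dynkin}) for two copies then shows that this lower bound vanishes $\Pi$-almost everywhere. By continuity, $(c_{12}m,m')\in S$ whenever $(m,m')\in S$ and $m_2>0$. The same holds for the second coordinate. Since $S$ is closed and $c_{12}^km\to\one$ in $\Delta_\lambda$ as $k\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThErg}]
The bound (\ref{mom1}) passes to the limit $n\to\infty$. With (\ref{Znorm}), it shows that $(P_t(m,\cdot))_{t\ge0}$ is tight in $\Delta_\lambda$ for each $m\in\Delta_\lambda$. By the Krylov--Bogolyubov argument, any limit point $\pi$ of the time averages of $P_t(\one,\cdot)$ is invariant. It has an exponential moment by Lemma \ref{LemMom} \emph{ii)}.

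Let $\mathcal I$ be the set of invariant laws of $P_t\otimes P_t$ under which $Z_\eps$ of each coordinate has mean at most $C\eps^{1-\rho}$ for all $\eps\in(0,1]$, with the constant of (\ref{mom1}). This set is compact by (\ref{Znorm}). For all $m,m'$, it contains the limit points of the time averages of $P_t(m,\cdot)\otimes P_t(m',\cdot)$.

Take $\eps$, $U$ and $f$ as in Proposition \ref{PropLoc}. The map $\Pi\mapsto\Pi(U\times U)$ is lower semicontinuous, and it is positive on $\mathcal I$ by Lemma \ref{LemSupp}. It is thus bounded below on $\mathcal I$ by some $p_0>0$. Consequently
\[
\sup_sP_s(m,U)P_s(m',U)\ge p_0\qquad\text{for all }m,m'\in\Delta_\lambda.
\]
Set $\Omega=\sup_{m,m'}\limsup_{t\to\infty}|P_tf(m)-P_tf(m')|$. By the Markov property at time $s$ and Fatou's lemma,
\[
\limsup_{t\to\infty}|P_tf(m)-P_tf(m')|\le\Omega-(\Omega-\eps)P_s(m,U)P_s(m',U).
\]
If $\Omega>\eps$, this gives $\Omega\le\Omega-(\Omega-\eps)p_0$, which is absurd. As $\eps$ is arbitrary, $\Omega=0$.

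Integrating in $m'$ against $\pi$, we get $P_tf(m)\to\int f\,d\pi$. These functions $f$ separate the laws on $\Delta_\lambda$, so tightness yields \emph{ii)}. Uniqueness in \emph{i)} follows.

Finally, let $b=1$ and let $\pi'$ be invariant on $\Delta_1$. Integrating (\ref{mom1}) against $\pi'$ and letting $t\to\infty$, we get $\int Z_\eps\,d\pi'\le C\eps^{1-\rho}$. By (\ref{Znorm}), $\pi'$ is carried by $\Delta_\lambda$, and so $\pi'=\pi$.
\end{proof}

\section{Two equilibria with the same mass}\label{SecTwo}

In this section $K(x,y)=xy$, the total mass $h$ is allowed to vary near $1$, and the notation of Sections \ref{SecMom} and \ref{SecCoup} is dropped. The constants $c,C$, and those in $O(\cdot)$, are absolute.

The system consists of one large particle, which emits small fragments and absorbs them again. We arrange that its mean emission rate drops from about $3$ to about $1$ as the mass crosses a narrow window. We then add much smaller fragments, which form a slow reservoir. A full reservoir lowers the remaining mass and so keeps the emission high: the reservoir is bistable. In equilibrium it selects one of its two states, and the choice switches within a window narrower than before. Iterating, we shrink the window to a point.

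\subsection{Steps in the response function}

We fix three small numbers: first $\eps_*$, then $\eta\ll\eps_*^2$, then $L_0\ll\eps_*\eta$. Let $F:(0,\infty)\to[0,3]$ have a $C^\infty$ square root, with
\begin{gather*}
F=0\text{ on }(0,1-\eta],\qquad F\ge1\text{ on }[1-3L_0,\infty),\\
F=3\text{ on }[1-3L_0,1-\eps_*L_0],\qquad F=1\text{ on }[1+\eps_*L_0,\infty).
\end{gather*}

A finite measure $\beta$ on $\Theta$ is \emph{elementary} if it is carried by finitely many points of $\Delta_0$, all with $\theta_1\ge1-\eta$. Let $u_\beta$ be half the smallest non-zero coordinate of these points, or $1/2$ if $\beta=0$. Let $E_\beta$ be the set of systems with $m_1\ge1-2\eta$, total mass at most $1+\eta$, and all masses at least $u_\beta$.

The set $E_\beta$ is compact and stable under the dynamics. In it, only $m_1$ can split, and the number of particles is bounded. The system is reduced to one particle at time $1$ with probability bounded below. By Doeblin's theorem, for each mass $h\in[1-2\eta,1+\eta]$ there is a unique invariant law $\pi_{\beta,h}$ on $E_\beta$, and every invariant law on $E_\beta$ is a mixture of these. We define the response function
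\[
g_\beta(h)=\int F(m_1)\,\pi_{\beta,h}(dm)\in[0,3].
\]

\begin{definition}
An elementary measure $\beta$ has a \emph{step} $(\bar h,L,\eps)$ if
\begin{gather*}
g_\beta\ge1-\eps\text{ on }[\bar h-3L,\bar h+2L],\\
g_\beta\ge3-\eps\text{ on }[\bar h-3L,\bar h-\eps_*L],\qquad g_\beta\le1+\eps\text{ on }[\bar h+\eps_*L,\bar h+2L].
\end{gather*}
\end{definition}

Since $g_0=F$, the zero measure has the step $(1,L_0,0)$.

We now describe the reservoir. Given $L,v>0$, let $\xi$ be the minimum of $\eta/2$ and an exponential variable of mean $v$. For $0<u\le\min(v,\eta/2)$, put $N=\lceil\xi/u\rceil$ and
\[
\beta^{L,v,u}=\frac{Lu}v\,\mathrm{Law}\big(1-Nu,\underbrace{u,\ldots,u}_{N},0,\ldots\big).
\]
This measure is elementary, and
\begin{equation}\label{number}
\int\#\{k\ge2:\theta_k>0\}\,\beta^{L,v,u}(d\theta)\le2L.
\end{equation}

\begin{lemma}[Averaging]\label{LemAv}
Fix an elementary $\beta$ and $L,v>0$, and write $g=g_\beta$. Let $u\to0$ and $h_u\to h$ along a sequence, with $h_u\in[1,1+\eta]$. Along a subsequence,
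\[
g_{\beta+\beta^{L,v,u}}(h_u)\to\E\,g(h-z),
\]
where the random variable $z\ge0$ satisfies $\E z\le CL$ and has a density $\varphi$ on $(0,\infty)$. Moreover, there is an absolutely continuous function $J\ge0$ on $[0,\eta/4]$, with $J(0)=\frac Lvg(h)P[z=0]$, such that almost everywhere
\begin{equation}\label{ode}
J(s)=(1+O(\eta))\,s\,\varphi(s),\qquad vJ'(s)=\big[Lg(h-s)-(1+O(\eta))s\big]\varphi(s).
\end{equation}
\end{lemma}

\begin{lemma}[Sharpening]\label{LemStep}
Suppose that $\beta$ has a step $(\bar h,L,\eps)$ with $1\le\bar h\le1+3L_0$, $L\le L_0$ and $\eps\le\eps_*$. There are $v>0$ and $\bar h'\in[\bar h,\bar h+2L]$ such that, for all small enough $u$, the measure $\beta+\beta^{L,v,u}$ has the step $(\bar h',L/100,\eps+CL/\eta)$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{LemAv}]
Call a particle \emph{fine} if it is made only of small fragments emitted through $\beta^{L,v,u}$, and \emph{coarse} otherwise. The largest particle is coarse, and a particle which merges with a coarse one becomes coarse. Doeblin's theorem also applies to this marked system, and we take it in its stationary state with mass $h_u$.

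The coarse particles form a system $m\in E_\beta$, with largest mass $x$ and total mass $y$. Both $x$ and $y$ are $1+O(\eta)$. Write the fine masses as $ut_i$, and set $S_k=u\sum_it_i^k$. Then $z:=S_1=h_u-y\le3\eta$, and
\begin{equation}\label{gap}
t_i\in[1-\eta,1+\eta]\cup[2-2\eta,\infty).
\end{equation}
After dividing all rates by $u$, the fine particles have three kinds of transitions. The particle $i$ is absorbed by a coarse one at rate $yt_i$. The particles $i$ and $j$ merge at rate $ut_it_j$. At rate $LF(x)/v$, a burst of $N$ particles with $t=x$ is emitted.\medskip

\noindent\emph{Moments.} By H\"older's inequality, the drift of $S_4$ is at most
\[
-yS_5+4S_2S_4+3S_3^2+CL\le-(y-7S_1)S_5+CL.
\]
Stationarity gives $\E S_5\le CL$. Hence $\E S_k\le CL$ for $1\le k\le5$, and $\E S_2^2\le\E[S_1S_3]\le C$. Along a subsequence, $(m,z,S_2)$ converges in law to a triple which we denote by $(m,z,S)$, and $S_2$ is uniformly integrable.\medskip

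\noindent\emph{The coarse particles are in equilibrium.} Let $\Phi$ be Lipschitz on $E_\beta$. In the original time scale, absorptions and bursts contribute at most $C_\Phi u(S_2+L/v)$, in absolute value, to the drift of $\Phi(m)$. So $\E\cL^\beta\Phi(m)=0$ in the limit. The conditional law of $m$ given $z$ is therefore $\pi_{\beta,h-z}$, and
\begin{equation}\label{cond}
\E[F(x)\mid z]=g(h-z).
\end{equation}
This gives the limit of the response function.\medskip

\noindent\emph{Mergers between fine particles are a small correction.} Let $D=S_2-(1+10\eta)S_1$. Bursts decrease $D$. The other transitions give it a drift at most
\[
S_2^2-yS_3+(1+10\eta)yS_2\le-y\big[(1-4\eta)S_3-(1+10\eta)S_2\big],
\]
since $S_2^2\le S_1S_3\le4\eta yS_3$. By (\ref{gap}) we have $(t_i-1-\eta)(t_i-2+2\eta)\ge0$, whence $S_3\ge(3-\eta)S_2-2S_1$. On $\{D>0\}$ this gives $S_3\ge(1+19\eta-O(\eta^2))S_2$, so that the drift above is at most $-\eta S_2\le-\eta D$.

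Let $\chi$ be a $C^2$ function with bounded first and second derivatives, vanishing on $(-\infty,0]$, with $\chi'>0$ on $(0,\infty)$. In the drift of $\chi(D)$, the second order terms due to absorptions and mergers are at most $C_\chi u(S_5+S_3^2)\le C_\chi uS_5$. Stationarity yields $\E[D\chi'(D)]\to0$. In the limit, therefore,
\begin{equation}\label{Sz}
(1-\eta)z\le S\le(1+10\eta)z.
\end{equation}

\noindent\emph{Balance of fluxes.} Apply stationarity to $\Psi(z)$, where $\Psi'$ is $C^1$ with compact support. The second order terms due to absorptions are at most $C_\Psi uS_3$. In the limit, with $\xi$ independent of $(m,z,S)$,
\[
\E[yS\,\Psi'(z)]=\frac Lv\E\big[F(x)\big(\Psi(z+x\xi)-\Psi(z)\big)\big].
\]
The measure $\E[yS;z\in ds]$ thus has the density $J(s)=\frac Lv\E[F(x);z\le s<z+x\xi]$. With (\ref{Sz}), this gives the existence of $\varphi$ and the first relation in (\ref{ode}). For $s\le\eta/4$ the truncation of $\xi$ plays no role, and
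\[
J(s)=\frac Lv\E\big[F(x)e^{-(s-z)/(vx)};z\le s\big].
\]
Using (\ref{cond}), we obtain the value of $J(0)$ and, by differentiation,
\[
vJ'(s)=Lg(h-s)\varphi(s)-(1+O(\eta))J(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemStep}]
Let $h=\bar h+rL$ with $r\in[1.8,2]$, and let $z,\varphi,J$ be as in Lemma \ref{LemAv}. We locate $h-z$ when $v$ is small. All bounds will be uniform in $h$ and in the subsequence.\medskip

\noindent\emph{Tails.} We have $P[z>\eta/4]\le CL/\eta$. Since $\varphi$ is integrable, (\ref{ode}) forces $J(0)=0$. As $g(h)>0$, this gives $P[z=0]=0$. By (\ref{ode}) again, $vJ'\ge L\varphi/4$ on $(0,0.6L]$ and $vJ'\le-L\varphi$ on $[4.7L,\eta/4]$. The monotonicity of $J$ on these intervals, and $\int\varphi\le1$, show that $J(0.5L)$ and $J(4.8L)$ are at most $C$. Integrating the two inequalities, we get
\begin{equation}\label{tails}
P[h-z\notin I]\le P\big[z\notin[0.5L,4.8L]\big]\le CL/\eta+Cv/L,
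\end{equation}
where $I=[\bar h-3L,\bar h+1.5L]$.\medskip

\noindent\emph{A potential.} For $y\in I$ we have $h-y\in[0.3L,5L]$. The function
\[
U_h(y)=\int_y^{\bar h}\Big(\frac{Lg(y')}{h-y'}-1\Big)dy'
\]
is therefore Lipschitz on $I$, with an absolute constant. By (\ref{ode}), $J$ solves a linear differential equation, which gives
\[
J(h-y)=J(h-\bar h)\exp\Big(\frac{U_h(y)+O(\eta L)}v\Big),\qquad y\in I.
\]
Comparing with an interval of length $\eta L$ containing a maximum point of $U_h$, we find an absolute constant $C_1$ such that
\begin{equation}\label{laplace}
P\Big[h-z\in I,\ U_h(h-z)\le\max_IU_h-C_1\eta L\Big]\le C\eta^{-1}e^{-\eta L/v}.
\end{equation}

\noindent\emph{The two wells.} Let $A_-(h)$ and $A_+(h)$ be the maxima of $U_h$ on
\[
I_-=[\bar h-3L,\bar h-\eps_*L]\qquad\text{and}\qquad I_+=[\bar h+\eps_*L,\bar h+1.5L].
\]
Between these intervals $U_h=O(\eps_*L)$. Since $g$ is within $\eps_*$ of $3$ on $I_-$, and of $1$ on $I_+$,
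\[
A_-(h)/L=3\log(3/r)-3+r+O(\eps_*),\qquad A_+(h)/L=r-1-\log r+O(\eps_*).
\]
Both quantities exceed $1/10$ for $r\in[1.8,2]$. Their difference is $3\log3-2-2\log r+O(\eps_*)$, and its main term vanishes at $r=3^{3/2}/e=1.91\ldots$ So $A_--A_+$ vanishes at some point $\bar h'\in[\bar h+1.85L,\bar h+1.95L]$. Moreover,
\[
A_-(h)-A_+(h)=\max_{y_1\in I_-}\ \min_{y_2\in I_+}\int_{y_1}^{y_2}\Big(\frac{Lg(y)}{h-y}-1\Big)dy.
\]
Each of these integrals has a derivative in $h$ which is at most $-c\eps_*$, because $y_2-y_1\ge2\eps_*L$ and $g\ge1/2$ on $I$.

Put $L'=L/100$. The interval $[\bar h'-3L',\bar h'+2L']$ is contained in $[\bar h+1.8L,\bar h+2L]$. Let $h$ belong to it. If $h\le\bar h'-\eps_*L'$, then
\[
A_-(h)-A_+(h)\ge c\eps_*^2L>C_1\eta L.
\]
For $v$ small, (\ref{tails}) and (\ref{laplace}) then give $P[h-z\notin I_-]\le CL/\eta$, so that $\E g(h-z)\ge3-\eps-CL/\eta$. In the same way, if $h\ge\bar h'+\eps_*L'$, then $\E g(h-z)\le1+\eps+CL/\eta$. In all cases, (\ref{tails}) gives $\E g(h-z)\ge1-\eps-CL/\eta$.

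Fix such a $v$ and double the constant $C$. If the announced step failed for arbitrarily small $u$, we could extract a sequence $h_u\to h$ contradicting one of these three bounds through Lemma \ref{LemAv}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThTwo}]
Start from $\beta^{(0)}=0$ and apply Lemma \ref{LemStep} repeatedly, with $u_n$ decreasing to $0$. We obtain measures
\[
\beta^{(n+1)}=\beta^{(n)}+\beta^{L_n,v_n,u_n},\qquad L_n=100^{-n}L_0,
\]
such that $\beta^{(n)}$ has a step $(\bar h_n,L_n,\eps_n)$. The induction never stops, since $\eps_n\le CL_0/\eta\le\eps_*$ and $1\le\bar h_n\le1+3L_0$. Let $\beta=\lim\beta^{(n)}$ and $h=\lim\bar h_n$. By (\ref{number}), $\beta$ is finite and integrates the number of fragments.

Let $\pi_n^\pm$ be the invariant law for $\beta^{(n)}$ with mass $\bar h_n\pm L_n$. Under $\pi_n^\pm$, consider the number of particles smaller than $u_k/2$. It increases only through the bursts of levels $j>k$, at mean speed at most $6\sum_{j>k}L_j$. It decreases by one whenever such a particle merges with $m_1\ge1/2$. By stationarity,
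\[
\int\sum_{m_i<u_k/2}m_i\ \pi_n^\pm(dm)\le12\sum_{j>k}L_j.
\]
Hence both sequences are tight for $\delta_1$. Let $\pi^\pm$ be limit points. They are carried by systems of mass $h$.

If $\Phi$ is bounded and continuous on the systems of mass at most $2$, then so is $\cL^\beta\Phi$, and $\cL^{\beta^{(n)}}\Phi\to\cL^\beta\Phi$ uniformly. Thus $\int\cL^\beta\Phi\,d\pi^\pm=0$. Since $\cL^\beta$ is bounded, $\pi^+$ and $\pi^-$ are invariant. They are distinct, because
\[
\int F(m_1)\,\pi^-(dm)\ge3-\eps_*,\qquad\int F(m_1)\,\pi^+(dm)\le1+\eps_*.
\]
Dividing the masses by $h$ and the rates by $h^2$, we obtain a system of mass one with the kernels $xy$ and $h^{-2}F(hx)$. The last function is smooth, vanishes near $0$ and is positive at $1$. The argument of Lemma \ref{LemSupp} shows that $\one$ lies in the support of every invariant law.
\end{proof}

\appendix
\section{Construction of the process}\label{App}

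\begin{proof}[Proof of Proposition \ref{PropCons}]
We follow \cite{Cepeda}. From (\ref{rearr}) one obtains, as in \cite[Lemma A.2]{Cepeda},
\begin{gather*}
\delta_\lambda(c_{ij}m,m)\le2m_j^\lambda,\qquad\delta_\lambda(f_{i\theta}m,m)\le2m_i^\lambda\sum_{k\ge2}\theta_k^\lambda,\qquad\delta_\lambda(c_{ij}m,c_{ij}m')\le\delta_\lambda(m,m'),\\
\delta_\lambda(f_{i\theta}m,f_{i\theta}m')\le\delta_\lambda(m,m')+|m_i^\lambda-m_i'^\lambda|\sum_{k\ge2}\theta_k^\lambda.
\end{gather*}
Put $z_i=m_i\vee m_i'$ and $\xi_i=|m_i-m_i'|/z_i$, so that $\sum z_i^\lambda\xi_i\le C\delta_\lambda(m,m')$. Since $\lambda\le b$, (\ref{HK}) and (\ref{HF}) give, for $i<j$,
\[
|K(m_i,m_j)-K(m_i',m_j')|\le Cz_i^\lambda(\xi_i+\xi_j),\qquad|F(m_i)-F(m_i')|\le C\xi_i.
\]
Here we use the bounds on the derivatives when the $\xi$'s involved are at most $1/2$, and the bounds on the kernels otherwise.

Let $M$ and $M'$ be the finite processes with indices $n\le n'$. Couple them so that events with the same ranks, and the same $\theta$ before truncation, occur together at the largest possible rate. By the inequalities above, the drift of $\delta_\lambda(M,M')$ is at most
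\[
C\big(\|M\|_\lambda+\|M'\|_\lambda\big)\big(\delta_\lambda(M,M')+e_n\big),
\]
where
\[
e_n=\int_\Theta\sum_{k>n}\theta_k^\lambda\,\beta(d\theta)+\int_{\{\theta_1>1-1/n\}}\sum_{k\ge2}\theta_k^\lambda\,\beta(d\theta)\longrightarrow0.
\]
Coalescence does not increase $\|\cdot\|_\lambda$, so $\E\sup_{t\le T}\|M_t\|_\lambda\le e^{CT}\|M_0\|_\lambda$. Stop when one of the norms is large and apply Gronwall's lemma. It follows that $\sup_{t\le T}\delta_\lambda(M_t,M_t')\to0$ in probability as $n\to\infty$ and $\delta_\lambda(M_0,M_0')\to0$, uniformly over initial states with bounded $\|\cdot\|_\lambda$.

The laws $P_t^n(m^n,\cdot)$ thus form a Cauchy sequence. Their limit $P_t(m,\cdot)$ depends only on $m$, and continuously so. By the uniformity just noted, the semigroup property passes to the limit. The same estimate holds if the truncated fragments are discarded, as in \cite{Cepeda}, so that the two constructions agree.

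Finally, let $\Phi$ be bounded and Lipschitz. Then $|\cL^{\beta_n}\Phi(m)|\le C_\Phi\|m\|_\lambda^2$, and $\cL^{\beta_n}\Phi(m^n)\to\cL^\beta\Phi(m)$ whenever $m^n\to m$, by dominated convergence. The variables $\|M_s\|_\lambda^2$ are uniformly integrable by (\ref{mom2}) if $\lambda<1$, and are constant if $\lambda=1$. Dynkin's formula for the finite processes therefore passes to the limit, for one copy as well as for two.
\end{proof}

\end{document}
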